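\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\IH}{\mathscr{H}}
\newcommand{\alg}{\mathscr{A}}
\newcommand{\blg}{\mathscr{B}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\EE}{\widehat{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Products of Geck--Rouquier elements and partial traces\\ in the Hecke algebras of type $G(r,1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Farahat--Higman theorem for all Ariki--Koike algebras, and in particular for the Iwahori--Hecke algebras of types B and D: the structure constants of the class elements are polynomials in the rank $n$, and we bound their degrees. The filtration that governs these products is not the reflection length, which fails in type $\mathrm{B}_3$. We also describe the center over an arbitrary commutative ring in terms of Jucys--Murphy elements, without assuming that $q-1$ is invertible.

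\medskip\noindent\textbf{Keywords:} Ariki--Koike algebras, Geck--Rouquier elements, Jucys--Murphy elements.
\end{abstract}
\bigskip

Francis and Wang asked in \cite[Question 3.8]{FW09} whether the stability theory of Farahat and Higman \cite{FH59} extends to the Hecke algebras of type B and to the cyclotomic Hecke algebras. We show that it does, once conjugacy classes are measured by a suitable statistic.

Fix $r\geq 1$, and let $W_n=G(r,1,n)$ be the group of $n\times n$ monomial matrices whose non-zero entries are powers of $\zeta=e^{2\pi i/r}$. A cycle of $w\in W_n$ has a length $l\geq 1$ and a color $c\in\{0,\ldots,r-1\}$, the product of its entries being $\zeta^c$. We give it the \textbf{weight}
$$r(l-1)+c.$$
The non-zero weights of the cycles of $w$ form a partition, the \textbf{reduced type} of $w$. Since a weight determines $l$ and $c$, the conjugacy classes of $W_n$ are labelled by the partitions $\lambda$ such that
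$$\|\lambda\|:=\sum_{i=1}^{\ell(\lambda)}\big(\lfloor \lambda_i/r\rfloor+1\big)\leq n .$$
This labelling was used by Brundan for the degenerate cyclotomic Hecke algebras \cite{Bru08}.

The Hecke algebra $\IH_n$ of $W_n$ is defined over $R=\Z[q^{\pm1},u_1^{\pm1},\ldots,u_r^{\pm1}]$. Its center has a basis of class elements $\Gamma_{\lambda,n}$, $\|\lambda\|\leq n$, which deform the class sums. For $r\leq 2$ this is the basis of Geck and Rouquier \cite{GR97}, and for $r\geq 3$ it is dual to a basis of the cocenter given by Hu and Shi \cite{HS22}; see Section \ref{sec:class}. We put $\Gamma_{\lambda,n}=0$ if $\|\lambda\|>n$, and $\RR=\bigoplus_{k\geq0}R\binom{t}{k}$.

\begin{theorem}\label{main}
For every $r\geq1$, there are polynomials $a_{\lambda\mu}^{\nu}(t)\in\RR$ such that, for all $n\geq 0$,
$$\Gamma_{\lambda,n}\,\Gamma_{\mu,n}=\sum_{|\nu|\leq|\lambda|+|\mu|}a_{\lambda\mu}^{\nu}(n)\,\Gamma_{\nu,n},
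\qquad\text{and}\qquad
\deg_t a_{\lambda\mu}^{\nu}\leq\frac{|\lambda|+|\mu|-|\nu|}{r}.$$
\end{theorem}

For $r=1$, the inequality $|\nu|\leq|\lambda|+|\mu|$ and the constancy of the top coefficients are due to Francis and Wang \cite{FW09}, and the polynomiality is the main theorem of M\'eliot \cite{Mel10}. Ryba then identified the resulting stable algebra with a ring of symmetric functions \cite{Ryb22}. For $r\geq 2$, the earlier results known to us concern the group algebras of wreath products \cite{Wan04,Ryb21}. We complete Theorem \ref{main} by three statements.
\begin{enumerate}
\item The same result holds in type D (Proposition \ref{typeD}).
\item Reflection length does not filter the center in type B (Proposition \ref{counter}). This answers \cite[Question 3.7]{FW09}, where a positive answer was expected in that type.
\item The $\Gamma_{\lambda,n}$ are symmetric polynomials in the Jucys--Murphy elements and in certain divided versions of them, with coefficients in $\RR$ (Theorem \ref{integral}). This extends Ryba's theorem to all $r$, and describes the center over any commutative ring. Over a domain in which $q-1$ is invertible, the description amounts to the center conjecture, proved recently by Hu, Mathas, Shi and Webster with quiver varieties \cite{HMSW26}. Our argument is algebraic and needs no condition on $q-1$.
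\end{enumerate}

As in \cite{Mat99,FW09}, the plan is to compare the class elements with the monomial symmetric polynomials in the Jucys--Murphy elements. The comparison has two steps.
\begin{itemize}
\item We lift the partial trace $\IH_n\to\IH_{n-1}$ to a graded algebra. A count of degrees then shows that a symmetric polynomial of degree $d$ involves only the $\Gamma_{\lambda,n}$ with $|\lambda|\leq d$, with coefficients that are polynomial in $n$.
\item The transition matrix is therefore block triangular with \emph{square} blocks. Its invertibility becomes a question of linear independence, which can be settled in a quotient of type A by a theorem of Francis and Graham \cite{FG06}.
\end{itemize}
The results of \cite{Mel10,Ryb22,HMSW26} are not used in the proofs.

Throughout, $f(x)=(x-u_1)\cdots(x-u_r)$ and $Q=-f(0)$. We write $R'=R[(q-1)^{-1}]$ and $\RR'=\RR[(q-1)^{-1}]$. By Newton interpolation, a polynomial over the fraction field of $R$ lies in $\RR$ if and only if its values at all large integers lie in $R$; in particular $\RR$ is a ring. The ring of symmetric functions over $R$ is $\Lambda$, and $(m_\mu)$ is its monomial basis. An element whose degree is bounded by a negative number is zero.

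\section{Minimal words and class elements}\label{sec:class}

The \textbf{Ariki--Koike algebra} $\IH_n$ is the $R$-algebra with generators $T_0,\ldots,T_{n-1}$ and relations
\begin{gather*}
f(T_0)=0,\qquad T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad T_iT_j=T_jT_i\quad(|i-j|>1),\\
T_i^2=(q-1)T_i+q,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\qquad(i\geq1).
\end{gather*}
We set $\IH_0=R$. The generators deform $s_0=\mathrm{diag}(\zeta,1,\ldots,1)$ and the transpositions $s_i=(i,i+1)$. Type A is the case $r=1$. Type B, with independent parameters $q$ and $Q$, is the case $r=2$, $(u_1,u_2)=(Q,-1)$.

The \textbf{Jucys--Murphy elements} are $X_1=T_0$ and $X_{i+1}=q^{-1}T_iX_iT_i$. By \cite{AK94}, they commute, their symmetric polynomials are central, and the products
\begin{equation}\label{basis}
X_1^{a_1}\cdots X_n^{a_n}\,T_w,\qquad 0\leq a_i<r,\quad w\in\sym_n,
\end{equation}
form a basis of $\IH_n$. Thus $\IH_{n-1}\subset\IH_n$, and $X_n$ commutes with $\IH_{n-1}$. An induction on $k$ gives
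\begin{equation}\label{slide}
X_{i+1}^k\,T_i=T_i\,X_i^k+(q-1)\sum_{j=1}^{k}X_i^{k-j}X_{i+1}^{j}\qquad(i\geq 1,\ k\geq0).
\end{equation}
Let $\tau(h)$ be the coefficient of $1$ when $h$ is written in the basis \eqref{basis}. By \cite{MM98}, $\tau$ is a symmetrizing trace: the pairing $\tau(hh')$ is symmetric and perfect over $R$. It identifies the center of $\IH_n$ with the dual of the cocenter $\IH_n/[\IH_n,\IH_n]$, which is described by the following result.

\begin{proposition}[{\cite[\S8.2]{GP00} for $r\leq2$; \cite[Theorem 1.4]{HS22}}]\label{cocenter}
For each conjugacy class of $W_n$, choose a word in $s_0,\ldots,s_{n-1}$ of minimal length among the words that represent an element of the class. The corresponding words in $T_0,\ldots,T_{n-1}$ form an $R$-basis of the cocenter of $\IH_n$.
\end{proposition}

We use the standard words of these two references. Let $\lambda$ be a partition, and list the pairs (length, color) of the cycles of the \emph{inverse} of an element of $W_{\|\lambda\|}$ of reduced type $\lambda$ as $(l_1,e_1),(l_2,e_2),\ldots$ The cycles of non-zero color come first, by increasing length and then by decreasing color. The other cycles follow by decreasing length. Put $i_j=l_1+\cdots+l_{j-1}+1$ and
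$$L_{i,e}=T_{i-1}\cdots T_1\,T_0^{\,e}\,T_1\cdots T_{i-1}\qquad(0<e<r).$$
We define
$$T_\lambda=D_1D_2\cdots D_{\|\lambda\|},\qquad
D_i=\begin{cases}L_{i,e_j}&\text{if $i=i_j$ and $e_j\neq0$,}\\ 1&\text{if $i=i_j$ and $e_j=0$,}\\ T_{i-1}&\text{if $i$ is none of the $i_j$.}\end{cases}$$
This word does not depend on $n\geq\|\lambda\|$. We denote by $w_\lambda$ the element of $W_n$ given by the same word; its inverse has reduced type $\lambda$. If we set
\begin{equation}\label{weights}
\wt(1)=0,\quad\wt(T_{i-1})=r,\quad\wt(L_{i,e})=r-e,\qquad\text{then}\qquad\sum_i\wt(D_i)=|\lambda|.
\end{equation}
For instance, when $r=2$, one has $T_{(1)}=T_0$, $T_{(2)}=T_1$, $T_{(3)}=T_0T_1$ and $T_{(1,1)}=T_0T_1T_0T_1$. We shall need the minimality of these words in the following form.

\begin{proposition}\label{minimal}
A word that represents a conjugate of $w_\lambda$ in $W_n$ has at least as many letters $s_0$ as the word above, and at least as many letters different from $s_0$.
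\end{proposition}

\begin{proof}
Erasing the letters $s_0$ gives the underlying permutation $\sigma$. When it is moved to the left end of the word, an occurrence of $s_0$ becomes a diagonal matrix with a single entry $\zeta$, whose position depends only on the letters $s_{i\geq1}$ that preceded it. So each occurrence adds $1$ to the color of a well-defined cycle of $\sigma$. A cycle of color $e_j$ requires at least $e_j$ occurrences, which proves the first claim.

Now keep one occurrence for each cycle of non-zero color, erase the other occurrences, and read the word in the Weyl group of type $\mathrm{B}_n$. We get an element whose negative cycles have the lengths $l_j$ with $e_j\neq0$, and whose positive cycles have the remaining lengths. Applied to the word of $w_\lambda$, this operation gives a reduced word of the minimal length representative of that class \cite[Proposition 3.4.7]{GP00}. The two new words have equally many letters $s_0$, whence the second claim.
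\end{proof}

Let $\kappa_\lambda=q^aQ^b\in R^\times$, where $a$ is the number of letters $T_{i\geq1}$ in $T_\lambda$ and $b$ is the number of non-zero colors $e_j$. For $\|\lambda\|\leq n$, the \textbf{class element} $\Gamma_{\lambda,n}$ is the central element of $\IH_n$ defined by
$$\tau(T_\mu\,\Gamma_{\lambda,n})=\kappa_\lambda\,\delta_{\lambda\mu}\qquad(\|\mu\|\leq n).$$
For $q=1$ and $f=x^r-1$, it is the sum of the elements of reduced type $\lambda$. In types A and B, $\tau$ is the usual trace and $\kappa_\lambda=\tau(T_{w_\lambda}T_{w_\lambda^{-1}})$. So $\Gamma_{\lambda,n}$ is then the Geck--Rouquier element, normalized as in \cite{Mel10}: the elements of minimal length in its class have coefficient $1$.

Cocenters and perfect pairings are compatible with base change. Hence, for any commutative $R$-algebra $\kk$, the class elements form a basis of the center of $\kk\otimes_R\IH_n$, and a central element $h$ has the expansion
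\begin{equation}\label{expand}
h=\sum_{\|\lambda\|\leq n}\kappa_\lambda^{-1}\,\tau(T_\lambda h)\,\Gamma_{\lambda,n}.
\end{equation}

\section{Partial traces of the Jucys--Murphy elements}

The \textbf{partial trace} $E_n:\IH_n\to\IH_{n-1}$ fixes the basis elements \eqref{basis} with $a_n=0$ and $w\in\sym_{n-1}$, and kills the others. As a left $\IH_{n-1}$-module, $\IH_n$ is free on the $X_n^kT_d$, where $0\leq k<r$ and $d$ is a distinguished representative of $\sym_{n-1}\backslash\sym_n$, and $E_n$ is the coordinate on $1$. So $E_n$ is left $\IH_{n-1}$-linear, and
\begin{equation}\label{tower}
\tau(a\,E_n(h))=\tau(ah)\qquad(a\in\IH_{n-1},\ h\in\IH_n).
\end{equation}
It is also right linear, because $\tau(aE_n(hb))=\tau(bah)=\tau(aE_n(h)b)$ for all $a,b\in\IH_{n-1}$.

For $g\in\Lambda$, we write $g[n]=g(X_1,\ldots,X_n)$. We define $b_k\in\Lambda$ by
\begin{equation}\label{bubble}
\sum_{k\geq1}b_k\,z^k=\frac{Q\,z^r}{\prod_{s=1}^r(1-u_sz)}\ \prod_{i\geq1}\frac{(1-zx_i)^2}{(1-qzx_i)(1-q^{-1}zx_i)}.
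\end{equation}
These functions are not homogeneous, but $\deg b_k\leq k-r$. The next formula is a version of the bubble slide relation of the quantum Heisenberg category \cite{BSW20}. We give a direct proof.

\begin{proposition}\label{moments}
For all $n,k\geq1$, one has $E_n(X_n^k)=b_k[n-1]$.
\end{proposition}

\begin{proof}
Write $T=T_n$, $x=X_n$, $y=X_{n+1}$ and $E=E_{n+1}$. We first check that
\begin{equation}\label{markov}
E(ThT)=q\,E_n(h)\qquad(h\in\IH_n).
\end{equation}
Both sides are maps of $\IH_{n-1}$-bimodules. By \eqref{basis} and \eqref{slide}, the bimodule $\IH_n$ is generated by the $x^k$ with $0\leq k<r$, together with $T_{n-1}$ if $n\geq2$. For $h=T_{n-1}$ both sides vanish, since $TT_{n-1}T=T_{n-1}TT_{n-1}$. For $h=x^k$, relation \eqref{slide} gives
$$Tx^kT=q\,y^k+(q-1)\,y^kT-(q-1)\sum_{j=1}^kx^{k-j}y^jT,$$
whose image by $E$ is $q\,\delta_{k,0}$. This proves \eqref{markov}.

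Put $G_n=\sum_{k\geq1}E_n(X_n^k)z^k$, $U=(1-zx)^{-1}$ and $V=(1-zy)^{-1}$. Relation \eqref{slide} reads
$$VT=TU+(q-1)\,U(V-1).$$
Applying $E$, we get $E(VT)=(q-1)UG_{n+1}$. If we first multiply by $T$ on the right and then apply $E$, we get, by \eqref{markov},
$$(q-1)E(VT)+q(1+G_{n+1})=q(1+G_n)+(q-1)U\,E(VT).$$
Therefore
$$G_n=\Big(1-q^{-1}(q-1)^2\,U(U-1)\Big)G_{n+1}=\frac{(1-qzx)(1-q^{-1}zx)}{(1-zx)^2}\,G_{n+1}.$$
Finally, $G_1$ starts with $Qz^r$, and for $k>r$ the coefficient of $z^k$ in $G_1\prod_s(1-u_sz)$ is $\tau(X_1^{k-r}f(X_1))=0$. So $G_1=Qz^r/\prod_s(1-u_sz)$, and the result follows by induction on $n$.
\end{proof}

If one adds a variable $y$ to $g\in\Lambda$, one obtains $g+\sum_{k\geq1}g_k\,y^k$, with $g_k\in\Lambda$ and $\deg g_k\leq\deg g-k$. We set $\partial g=\sum_{k\geq1}g_kb_k$. The linear operator $\partial$ does not depend on $n$, and Proposition \ref{moments} gives
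\begin{equation}\label{derivative}
E_n(g[n])=(g+\partial g)[n-1],\qquad\deg\partial g\leq\deg g-r.
\end{equation}
For instance, $\partial m_{(r)}=Q$, so that $\tau(X_1^r+\cdots+X_n^r)=nQ$.

\section{Admissible elements and the vanishing of traces}

The relation $f(T_0)=0$ is not homogeneous, so we count degrees in a larger algebra. Let $\alg_n$ be the polynomial part of the affine Hecke algebra of $\mathrm{GL}_n$ over $R$. It has the basis $x_1^{a_1}\cdots x_n^{a_n}T_w$, with $a_i\in\N$ and $w\in\sym_n$, and there is a morphism $\pr:\alg_n\to\IH_n$ with $x_i\mapsto X_i$ and $T_w\mapsto T_w$. Relation \eqref{slide} holds for the $x_i$. Hence $\alg_n$ is generated as an $\alg_{n-1}$-bimodule by the $x_n^k$ with $k\geq0$, together with $T_{n-1}$ if $n\geq2$. We lift $L_{i,e}$ to $\alg_i$ by replacing $T_0$ with $x_1$.

Let $\OO_n$ be the $R$-algebra of rational functions generated by the $x_i$ and the $x_i/(x_i-x_j)$, with $i,j\leq n$ and $i\neq j$; thus $\OO_0=R$. It is stable under $\sym_n$ and graded in non-negative degrees. Let $\blg_n=\OO_n\rtimes\sym_n$, with permutations in degree $0$. We write its elements as $\sum_wg_w\,w$, with the coefficients $g_w\in\OO_n$ on the left. The Demazure--Lusztig operators (see \cite{Lus89}) give an embedding $\alg_n\subset\blg_n$, in which
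$$T_i=\beta_i+\alpha_i\,s_i,\qquad\beta_i=(q-1)\,\frac{x_{i+1}}{x_{i+1}-x_i},\qquad\alpha_i=q-\beta_i\qquad(i\geq1).$$

One sees on the generators that any $g\in\OO_n$ has a value $g|_{x_n=0}\in\OO_{n-1}$, and a Laurent expansion $g=\sum_{k\leq k_0}g_k\,x_n^k$ at $x_n=\infty$ with $g_k\in\OO_{n-1}$. If $g$ is homogeneous of degree $d$, then $g_k$ is homogeneous of degree $d-k$. We set
$$\varepsilon_n(g)=g|_{x_n=0}+\sum_{k\geq r}g_k\,b_k(x_1,\ldots,x_{n-1}),\qquad
\EE_n\Big(\sum_{w\in\sym_n}g_w\,w\Big)=\sum_{w\in\sym_{n-1}}\varepsilon_n(g_w)\,w.$$
The map $\varepsilon_n$ is $\OO_{n-1}$-linear and commutes with $\sym_{n-1}$, so $\EE_n:\blg_n\to\blg_{n-1}$ is a map of $\blg_{n-1}$-bimodules. Since $\deg b_k\leq k-r$, we have
\begin{equation}\label{drop}
\deg\varepsilon_n(g)\leq\deg g,\qquad\text{and}\qquad\deg\varepsilon_n(g)\leq\deg g-r\quad\text{if }g|_{x_n=0}=0.
\end{equation}

\begin{proposition}\label{lift}
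The map $\EE_n$ sends $\alg_n$ into $\alg_{n-1}$, and $\pr\circ\EE_n=E_n\circ\pr$ on $\alg_n$.
\end{proposition}

\begin{proof}
It suffices to consider the generators of the bimodule $\alg_n$. We have $\EE_n(1)=1$, and $\EE_n(x_n^k)=b_k(x_1,\ldots,x_{n-1})$ for $k\geq1$, in agreement with Proposition \ref{moments}. The function $\beta_{n-1}$ has degree $0$ and vanishes at $x_n=0$, so $\EE_n(T_{n-1})=\varepsilon_n(\beta_{n-1})=0$ by \eqref{drop}.
\end{proof}

We need a class of elements to which the second inequality of \eqref{drop} can be applied repeatedly. Call $\sum_wg_w\,w\in\blg_n$ \textbf{admissible} if
$$w(i)\neq i\quad\Longrightarrow\quad g_w\in x_i\,\OO_n.$$
The admissible elements form a subalgebra that contains $\OO_n$. Indeed, $(gw)(g'v)=g\,w(g')\,wv$, and a point $i$ moved by $wv$ is either moved by $w$, or fixed by $w$ and moved by $v$.

\begin{proposition}\label{admissible}
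\begin{enumerate}
\item The element $L_{n,e}$ is admissible and homogeneous of degree $e$, and all its coefficients lie in $x_n\OO_n$.
\item Let $h\in\blg_n$ be admissible of degree at most $d$, and let $D$ be $1$, $L_{n,e}$, or (if $n\geq 2$) $T_{n-1}$. Then $\EE_n(Dh)$ is admissible of degree at most $d-\wt(D)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n\geq2$, we abbreviate $T_{n-1}=\beta+\alpha s$, with $s=s_{n-1}$.

(1) The degree is clear. For the rest we use induction on $n$, starting from $L_{1,e}=x_1^e$. Let $gw$ be a term of $L_{n-1,e}$, and let $I$ consist of $n-1$ and of the points moved by $w$. By induction, $g\in x_i\OO_n$ for every $i\in I$. The contribution of this term to $L_{n,e}$ is
$$T_{n-1}\,gw\,T_{n-1}=\beta g\,w\,T_{n-1}+\alpha\,s\big(g\,w(\beta)\big)\,sw+\alpha\,s\big(g\,w(\alpha)\big)\,sws,$$
and the permutations that occur move only points of $I\cup\{n\}$. The ideal $\mathfrak{a}=\bigcap_{i\in I\cup\{n\}}x_i\OO_n$ is stable under $s$. Since $x_j/(x_n-x_j)\in\OO_n$, we have
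$$g\,\frac{x_n}{x_n-x_j}\in\mathfrak{a}\qquad\text{for every }j\in I.$$
The choices $j=n-1$ and $j=w(n-1)$ give $\beta g\in\mathfrak{a}$ and $g\,w(\beta)\in\mathfrak{a}$. So the first two summands have their coefficients in $\mathfrak{a}$. The coefficient of the third lies in $x_i\OO_n$ for every $i\in s(I)$, and $s(I)$ contains $n$ and all the points moved by $sws$.

(2) Note that $\varepsilon_n(x_i\OO_n)\subset x_i\OO_{n-1}$ for $i<n$. Together with \eqref{drop}, this settles the case $D=1$. If $D=L_{n,e}$, then by (1), $Dh$ is admissible of degree at most $d+e$, and its coefficients vanish at $x_n=0$. So $\EE_n(Dh)$ is admissible of degree at most $d+e-r$.

Suppose that $D=T_{n-1}$ and $h=\sum_w g_w\,w$. The coefficient of $w\in\sym_{n-1}$ in $Dh$ is
$$\beta\,g_w+\alpha\,s(g_{sw}).$$
The permutation $sw$ sends $n$ to $n-1$, so it moves both of these points. It also moves every $i<n-1$ that is moved by $w$. Hence $s(g_{sw})\in x_i\OO_n$ for $i=n$ and for every $i$ moved by $w$. As $\beta$ vanishes at $x_n=0$, the coefficient above vanishes at $x_n=0$, and it lies in $x_i\OO_n$ for every $i$ moved by $w$. We conclude again by \eqref{drop}.
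\end{proof}

\begin{theorem}\label{vanishing}
Let $p=\|\lambda\|$. If $g\in R[x_1,\ldots,x_p]$ has degree less than $|\lambda|$, then
$$\tau\big(T_\lambda\,g(X_1,\ldots,X_p)\big)=0.$$
\end{theorem}

\begin{proof}
Write $T_\lambda=D_1\cdots D_p$, and define $h_p=g$ and $h_{i-1}=\EE_i(D_ih_i)$ for $i=p,\ldots,1$. By Proposition \ref{lift} and \eqref{tower}, $h_i$ lies in $\alg_i$ and $\tau(D_1\cdots D_i\,\pr(h_i))$ does not depend on $i$. So the trace to be computed is $h_0\in R$. By Proposition \ref{admissible} and \eqref{weights}, every $h_i$ is admissible, and $\deg h_0\leq\deg g-|\lambda|<0$.
\end{proof}

\section{Symmetric functions and the transition matrix}

We now consider matrices $C=(C_{\mu\lambda})$ indexed by all partitions. Such a matrix is \textbf{block triangular} if $C_{\mu\lambda}=0$ for $|\lambda|>|\mu|$; its diagonal blocks are the square matrices $C^{(d)}=(C_{\mu\lambda})_{|\mu|=|\lambda|=d}$. A matrix with entries in $\RR'$ is \textbf{tame} if $\deg_tC_{\mu\lambda}\leq(|\mu|-|\lambda|)/r$ for all $\mu,\lambda$. Tame matrices form a ring. They are block triangular, and their diagonal blocks do not depend on $t$.

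\begin{proposition}\label{transition}
There is a tame matrix $A$ with entries in $\RR$ such that, for all $\mu$ and all $n\geq0$,
$$m_\mu[n]=\sum_\lambda A_{\mu\lambda}(n)\,\Gamma_{\lambda,n}.$$
\end{proposition}

\begin{proof}
Let $p=\|\lambda\|\leq n$. Since $T_\lambda\in\IH_p$, we can apply \eqref{tower} and \eqref{derivative} $n-p$ times, and we get
$\tau(T_\lambda\,m_\mu[n])=\tau\big(T_\lambda\,((1+\partial)^{n-p}m_\mu)[p]\big)$.
In view of \eqref{expand}, we may take
\begin{equation}\label{formulaA}
A_{\mu\lambda}(t)=\kappa_\lambda^{-1}\sum_{j\geq0}\binom{t-p}{j}\,\tau\big(T_\lambda\,(\partial^jm_\mu)[p]\big).
\end{equation}
As $\deg\partial^jm_\mu\leq|\mu|-rj$, Theorem \ref{vanishing} shows that the term of index $j$ vanishes unless $rj\leq|\mu|-|\lambda|$. The values at $n<p$ play no role, because $\Gamma_{\lambda,n}$ is then zero.
\end{proof}

To invert $A$, we use one result about type A. In the Iwahori--Hecke algebra of $\sym_n$ over $\Z[q^{\pm1}]$, let $J_i=\sum_{j<i}q^{j-i}\,T_{(j,i)}$.

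\begin{proposition}[{\cite{Mat99} and \cite[Theorem 7.1]{FG06}}]\label{FG}
Each $m_\mu(J_1,\ldots,J_n)$ is a linear combination of the Geck--Rouquier elements of type A whose reduced types satisfy $|\lambda|\leq|\mu|$. If $n\geq2d$, the matrix of the coefficients with $|\lambda|=|\mu|=d$ is invertible over $\Z[q^{\pm1}]$.
\end{proposition}

In particular, if $n\geq 2d$, the $m_\mu(J_1,\ldots,J_n)$ with $|\mu|\leq d$ remain linearly independent over every field, for every non-zero value of $q$.

\begin{theorem}\label{inverse}
The blocks $A^{(d)}$ are invertible over $R'$. The matrix $A$ has a tame inverse, and for all $\lambda$ and all $n\geq0$,
$$\Gamma_{\lambda,n}=\sum_{|\mu|\leq|\lambda|}(A^{-1})_{\lambda\mu}(n)\,m_\mu[n]\qquad\text{in }R'\otimes_R\IH_n.$$
\end{theorem}

\begin{proof}
Suppose that $\det A^{(d)}$ lies in a maximal ideal of $R'$, with residue field $\kk$, and fix $n>2d$. The square matrix $(A_{\mu\lambda}(n))_{|\mu|,|\lambda|\leq d}$ is then singular over $\kk$. By Proposition \ref{transition}, some non-trivial linear combination $g$ of the $m_\mu(x_1,\ldots,x_n)$, $|\mu|\leq d$, satisfies $g(X_1,\ldots,X_n)=0$ in $\kk\otimes_R\IH_n$. The polynomial $g$ is not zero, because $n\geq d$.

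There is a morphism from $\kk\otimes_R\IH_n$ to the Iwahori--Hecke algebra of $\sym_n$ over $\kk$ that sends $T_0$ to $u_1$ and fixes the other generators. Since $J_{i+1}=q^{-1}(T_i+T_iJ_iT_i)$, it sends $X_i$ to $u_1(1+(q-1)J_i)$. Now $u_1(q-1)\neq0$ in $\kk$, so the substitution $x_i\mapsto u_1(1+(q-1)x_i)$ is invertible. It turns $g$ into a non-zero symmetric polynomial of degree at most $d$ that vanishes at $(J_1,\ldots,J_n)$. This contradicts Proposition \ref{FG}, so $\det A^{(d)}$ is a unit of $R'$.

Write $A=A_0+A_1$, where $A_0$ consists of the diagonal blocks. Then $A_0^{-1}$ is tame, and so is $A^{-1}=\sum_{j\geq0}(-A_0^{-1}A_1)^jA_0^{-1}$, a sum which is finite in each row. The last formula follows from Proposition \ref{transition}.
\end{proof}

\section{Divided Jucys--Murphy elements and the integral center}

The denominators in Theorem \ref{inverse} can be described exactly. Modulo $q-1$, one has $T_j^2=1$ for $j\geq1$, so $X_i$ is conjugate to $X_1$ and $f(X_i)$ vanishes. As $\IH_n$ is free over $R$, the \textbf{divided Jucys--Murphy element}
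$$Y_i=\frac{f(X_i)}{q-1}$$
belongs to $\IH_n$. For $r=1$, it equals $u_1J_i$. For $a\geq0$ and $0\leq c<r$, let $\phi_{ra+c}(x)=x^c\,(f(x)/(q-1))^a$. This polynomial has degree $ra+c$, and $\phi_{ra+c}(X_i)=X_i^cY_i^a$. We define
$$\Phi_{\mu,n}=\sum_{(k_1,\ldots,k_n)}\phi_{k_1}(x_1)\cdots\phi_{k_n}(x_n),\qquad M_{\mu,n}=\Phi_{\mu,n}(X_1,\ldots,X_n),$$
the sum being over the sequences in $\N^n$ whose non-zero terms are a rearrangement of $\mu$. The $M_{\mu,n}$ are central elements of $\IH_n$.

\begin{theorem}\label{integral}
There are mutually inverse block triangular matrices $P$ and $P^{-1}$, both with entries in $\RR$, such that for all $n\geq0$,
$$M_{\mu,n}=\sum_{|\lambda|\leq|\mu|}P_{\mu\lambda}(n)\,\Gamma_{\lambda,n}\qquad\text{and}\qquad\Gamma_{\lambda,n}=\sum_{|\mu|\leq|\lambda|}(P^{-1})_{\lambda\mu}(n)\,M_{\mu,n}.$$
Consequently, for every commutative $R$-algebra $\kk$, the center of $\kk\otimes_R\IH_n$ is spanned by the $M_{\mu,n}$. If $q-1$ is invertible in $\kk$, it consists of the symmetric polynomials in $X_1,\ldots,X_n$.
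\end{theorem}

\begin{proof}
Let $\rho$ be a partition of length $l\leq n$. To find the coefficient of $x_1^{\rho_1}\cdots x_l^{\rho_l}$ in $\Phi_{\mu,n}$, one first chooses $k_1,\ldots,k_l$ among the parts of $\mu$. The other parts contribute through the constant terms of the $\phi_k$, and the number of ways to place them is $\binom{n-l}{\ell(\mu)-l}$ times an integer independent of $n$. Thus
$$\Phi_{\mu,n}=\sum_\rho C_{\mu\rho}(n)\,m_\rho(x_1,\ldots,x_n),$$
where $C$ is block triangular with entries in $\RR'$. The terms of top degree show that each $C^{(d)}$ is a diagonal matrix of powers of $(q-1)^{-1}$.

The matrix $P=CA$ satisfies the first identity. For $n\geq\|\lambda\|$, $P_{\mu\lambda}(n)$ is a coordinate of a central element of $\IH_n$, so it lies in $R$. Hence $P$ has its entries in $\RR$. The blocks $P^{(d)}$ do not depend on $t$, and by Theorem \ref{inverse} their determinants are elements of $R$ that become units in $R'$. As $q-1$ is prime in $R$, each $\det P^{(d)}$ is a unit of $R$ times a non-negative power of $q-1$. If we show that it does not vanish at $q=1$, then $P$ is invertible over $\RR$, and the remaining assertions follow from \eqref{expand}.

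Let $K=\mathbb{Q}(u_1,\ldots,u_r)$, viewed as an $R$-algebra with $q=1$, and suppose that $\det P^{(d)}=0$ in $K$. Then $(P_{\mu\lambda})_{|\mu|,|\lambda|\leq d}$ is singular over $K[t]$. So there are polynomials $\theta_\mu\in K[t]$, not all zero, such that
\begin{equation}\label{relation}
\sum_{|\mu|\leq d}\theta_\mu(n)\,M_{\mu,n}=0\quad\text{in }K\otimes_R\IH_n,\text{ for all }n.
\end{equation}

We test this relation on Specht modules. Let $\pi=(\pi^1,\ldots,\pi^r)$ be an $r$-tuple of partitions of total size $n$. To the box in row $i$ and column $j$ of $\pi^s$, attach the pair $(s,\gamma)$ with $\gamma=j-i$. The Specht module of $\pi$ is a non-zero free $R$-module on which the $X_i$ act by triangular matrices. At each diagonal position, the entries of $X_1,\ldots,X_n$ are the values $u_sq^\gamma$ of the $n$ boxes, in some order \cite[Proposition 3.7]{JM00}. At $q=1$, the element $\phi_{ra+c}(u_sq^\gamma)$ of $R$ becomes
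$$\bar\phi_{ra+c}(s,\gamma)=u_s^{\,c}\,\big(u_sf'(u_s)\,\gamma\big)^a.$$
So the diagonal entries of $M_{\mu,n}$ become
$$\bar M_\mu(\pi)=\sum_{(k_1,\ldots,k_n)}\bar\phi_{k_1}(\square_1)\cdots\bar\phi_{k_n}(\square_n),$$
where $\square_1,\ldots,\square_n$ are the boxes of $\pi$. By \eqref{relation}, $\sum_\mu\theta_\mu(|\pi|)\,\bar M_\mu(\pi)=0$ for every $\pi$.

Since $u_sf'(u_s)\neq0$ and the Vandermonde matrix $(u_s^c)$ is invertible, the $\bar\phi_k$ form a basis of the algebra of the $K$-valued functions of $(s,\gamma)$ that are polynomial in $\gamma$. Put $\Sigma_k(\pi)=\sum_{\square\in\pi}\bar\phi_k(\square)$, so that $\Sigma_0(\pi)=|\pi|$. The functions $\Sigma_k$, $k\geq0$, are algebraically independent. Indeed, they are obtained by an invertible linear change from the functions $\sum_{\square\in\pi^s}\gamma(\square)^a$. On the partitions $\pi^s$ with at most $N$ rows, such a function is a polynomial in the row lengths with top component $\frac{1}{a+1}\sum_{i\leq N}(\pi^s_i)^{a+1}$. These components are algebraically independent for $a<N$ and $1\leq s\leq r$, and the tuples of row lengths are Zariski dense.

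Finally, inclusion--exclusion on the coincidences between boxes shows that $\bar M_\mu$ is a non-zero rational multiple of $\Sigma_{\mu_1}\cdots\Sigma_{\mu_{\ell(\mu)}}$, plus a polynomial of degree less than $\ell(\mu)$ in the $\Sigma_k$, $k\geq 0$. Here we use that a product of functions $\bar\phi_k$ is a linear combination of such functions. Let $l$ be the largest length of a partition $\mu$ with $\theta_\mu\neq0$. In the identity $\sum_\mu\theta_\mu(\Sigma_0)\bar M_\mu=0$, the part of degree $l$ in $\Sigma_1,\Sigma_2,\ldots$ forces $\theta_\mu=0$ for all $\mu$ of length $l$. This is a contradiction.
\end{proof}

\section{Structure constants and the types B and D}

\begin{proof}[Proof of Theorem \ref{main}]
Write $m_\rho\,m_\sigma=\sum_{\omega}N_{\rho\sigma}^{\omega}\,m_\omega$, where the $N_{\rho\sigma}^\omega$ are integers and $|\omega|=|\rho|+|\sigma|$. By Theorem \ref{inverse} and Proposition \ref{transition}, the identity $\Gamma_{\lambda,n}\Gamma_{\mu,n}=\sum_\nu a_{\lambda\mu}^\nu(n)\,\Gamma_{\nu,n}$ holds in $R'\otimes_R\IH_n$ for every $n\geq0$, with
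$$a_{\lambda\mu}^{\nu}=\sum_{\rho,\sigma,\omega}(A^{-1})_{\lambda\rho}\,(A^{-1})_{\mu\sigma}\,N_{\rho\sigma}^{\omega}\,A_{\omega\nu}\in\RR'.$$
Since $A$ and $A^{-1}$ are tame, this sum is finite, and each term has degree at most
$$\frac{(|\lambda|-|\rho|)+(|\mu|-|\sigma|)+(|\rho|+|\sigma|-|\nu|)}{r}=\frac{|\lambda|+|\mu|-|\nu|}{r}.$$
In particular $a_{\lambda\mu}^\nu=0$ if $|\nu|>|\lambda|+|\mu|$. For $n\geq\|\nu\|$, the value $a_{\lambda\mu}^\nu(n)$ is a coordinate of a central element of $\IH_n$, so it lies in $R$. Hence $a_{\lambda\mu}^\nu\in\RR$, and the identity holds in $\IH_n$.
\end{proof}

The bound on the degree is attained for every $r$. Indeed, the class of reduced type $(r)$ consists of $r\binom n2$ involutions, so $a_{(r)(r)}^{\varnothing}$ specializes to $r\binom t2$ in the group algebra.

From now on, $r=2$. The Weyl group of type $\mathrm{D}_n$, $n\geq2$, is the union of the classes of $W_n$ for which $|\lambda|$ is even. Each of them is either one class of this subgroup or the union of two, and the second case can occur only if $n=\|\lambda\|$. Let $\Gamma^{\mathrm D}_{\lambda,n}$ be the sum of the corresponding one or two Geck--Rouquier elements of type $\mathrm{D}_n$, and $0$ if $\|\lambda\|>n$.

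\begin{proposition}\label{typeD}
For partitions of even size, the elements $\Gamma^{\mathrm D}_{\lambda,n}$ satisfy the product formula of Theorem \ref{main}, with the polynomials $a_{\lambda\mu}^\nu$ specialized at $(u_1,u_2)=(1,-1)$.
\end{proposition}

\begin{proof}
After this specialization $T_0^2=1$, and $\IH_n$ is graded by the parity of the number of letters $T_0$. Its even part is the Hecke algebra of type $\mathrm{D}_n$, with generators $T_0T_1T_0,T_1,\ldots,T_{n-1}$, and with the same basis elements $T_w$ and the same trace. The length $\ell_{\mathrm D}(w)$ in type D is the number of letters other than $s_0$ in a reduced word of type B; see \cite{GP00}.

The trace vanishes on the odd part, and $T_\mu$ has the parity of $|\mu|$. So $\Gamma_{\lambda,n}$ has the parity of $|\lambda|$. For $|\mu|$ even, the elements $w_\mu$ and $s_0w_\mu s_0$ represent all the classes of type $\mathrm{D}_n$, and they have minimal length in these classes by Proposition \ref{minimal}. Moreover,
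$$\tau(T_0T_\mu T_0\,\Gamma_{\lambda,n})=\tau(T_\mu\,\Gamma_{\lambda,n})=q^{\ell_{\mathrm D}(w_\mu)}\,\delta_{\lambda\mu}.$$
These equations characterize $\Gamma^{\mathrm D}_{\lambda,n}$, so $\Gamma_{\lambda,n}=\Gamma^{\mathrm D}_{\lambda,n}$ when $|\lambda|$ is even.
\end{proof}

Let us compute some products in type B, with $(u_1,u_2)=(Q,-1)$ and $\eta=q^{-1}(q-1)^2$. A product $\prod_{i\in I}q^{i-1}X_i$ is the basis element $T_w$ of the sign change $w$ on the set $I$. Hence $\Gamma_{(1^k),n}=q^{k(k-1)/2}\,m_{(1^k)}[n]$. In $\IH_2$, the defining relations give
$$X_1^2+X_2^2=2Q+(Q-1)(X_1+X_2)+(1-q^{-1})(Q\,T_1+T_0T_1T_0)+\eta\,X_1X_2.$$
By Proposition \ref{transition}, the only coordinate of $m_{(2)}[n]$ that depends on $n$ is $\tau(m_{(2)}[n])=nQ$. Therefore
\begin{equation}\label{gamma2}
Q(1-q^{-1})\,\Gamma_{(2),n}=\big(m_{(2)}-\eta\,m_{(1,1)}-(Q-1)\,m_{(1)}\big)[n]-nQ,
\end{equation}
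and from $m_{(1)}^2=m_{(2)}+2m_{(1,1)}$ we obtain
$$(\Gamma_{(1),n})^2=nQ\,\Gamma_{\varnothing,n}+(Q-1)\,\Gamma_{(1),n}+Q(1-q^{-1})\,\Gamma_{(2),n}+(1+q^{-2})\,\Gamma_{(1,1),n}.$$

The classes $(1)$ and $(2)$ are the two classes of reflections, whereas the class $(1,1,1)$ has reflection length $3$. It cannot occur in their product in the group algebra, but it does occur in the Hecke algebra.

\begin{proposition}\label{counter}
In type B, one has
$$a_{(1)(2)}^{(1,1,1)}=\frac{(q-1)^3}{q^4\,Q}.$$
So for $n\geq3$, the reflection lengths of the Geck--Rouquier elements do not define an algebra filtration of the center, even when $Q=q$.
\end{proposition}

\begin{proof}
Put $\psi(h)=Q^{-3}\,\tau(X_1X_2X_3\,h)$ for $h\in\IH_3$. Since $T_{(1,1,1)}=q^3X_1X_2X_3$ and $\kappa_{(1,1,1)}=q^6Q^3$, the coordinate of a central element $h$ on $\Gamma_{(1,1,1),3}$ is $q^{-3}\psi(h)$. By Theorem \ref{vanishing}, $\psi$ kills the polynomials in the $X_i$ of degree less than $3$. By \eqref{bubble}, $b_1=0$, $b_2=Q$, and up to terms of lower degree,
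$$b_3=Q\,\eta\,m_{(1)}+\cdots,\qquad b_4=Q\,\big(\eta(\eta+2)\,m_{(2)}+\eta^2\,m_{(1,1)}\big)+\cdots.$$
Applying $E_3$, $E_2$ and $E_1$ in turn, one finds the non-zero values of $\psi$ on the monomials of degree $3$ (the omitted terms do not contribute):
$$\begin{array}{c|ccccc}
h&X_1X_2X_3&X_2^2X_3&X_1X_3^2&X_2X_3^2&X_3^3\\ \hline
\psi(h)&1&\eta&\eta&\eta(\eta+1)&\eta^2(\eta+3)
\end{array}$$
Now $m_{(1)}\,(m_{(2)}-\eta\,m_{(1,1)})=m_{(3)}+(1-\eta)\,m_{(2,1)}-3\eta\,m_{(1,1,1)}$, so \eqref{gamma2} gives
$$Q(1-q^{-1})\,\psi(\Gamma_{(1),3}\,\Gamma_{(2),3})=\eta^2(\eta+3)+(1-\eta)\,\eta(\eta+3)-3\eta=\eta^2.$$
This yields the stated value for $n=3$, and the coefficient does not depend on $n$ by Theorem \ref{main}.
\end{proof}

Two points are left open. For $r\geq3$, the class elements are defined from a choice of minimal words, and we have treated only the standard words $T_\lambda$. For $r\leq2$, where no choice is involved, formula \eqref{formulaA} suggests expanding $a_{\lambda\mu}^{\nu}$ in the binomials $\binom{t-\|\nu\|}{j}$. In the group algebra the coefficients count factorizations, and we do not know whether they have a positive interpretation in the Hecke algebra.

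\end{document}
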